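\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhat}{\widehat f}
\newcommand{\ghat}{\widehat g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

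\title{Recovery from noisy modulo samples: the exact minimax error\\
and tightness of the SDP relaxation under Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f$ is observed through $y_i=(f(x_i)+\eta_i)\bmod 1$ on a uniform grid of $n$ points in $[0,1]^d$, with i.i.d.\ $\mathcal N(0,\sigma^2)$ noise. Fanuel and Tyagi recovered a Lipschitz $f$ with uniform error $O((\log n/n)^{1/(d+2)})$, and later treated H\"older functions for $d=1$. We determine the minimax uniform error up to a factor $1+o(1)$, in every dimension, for every H\"older exponent, and for fixed or growing $\sigma$. For $M$-Lipschitz functions it equals $(\frac{d+1}{2}M^d\frac{\log N}{N})^{1/(d+2)}$, where $N$ is $n$ times the Fisher information of the wrapped Gaussian law. Consistent recovery is possible if and only if $\log n-4\pi^2\sigma^2\to\infty$.

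We also answer a question of the same authors about the semidefinite (SDP) relaxation of Laplacian regularized denoising on the circle. Tightness was known for uniformly small noise and weak regularization. We prove a deterministic criterion that applies to every graph and every regularization strength. It shows that, under Gaussian noise of any fixed variance and on suitable proximity graphs, the SDP is tight with high probability and its solution attains the minimax $\ell_\infty$ rate for Lipschitz functions.
\end{abstract}

\section{Introduction}\label{sec:intro}
Interferometers and self-reset analog to digital converters record a signal only up to a multiple of a fixed period. With the period normalized to $1$, a standard model for such data is
\begin{equation}\label{eq:model}
 y_i=(f(x_i)+\eta_i)\bmod 1,\qquad \eta_i\sim\mathcal N(0,\sigma^2)\ \text{i.i.d.},\qquad i=1,\dots,n.
\end{equation}
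Here $n=m^d$, and the $x_i$ are the points of the grid $\{0,\frac1{m-1},\dots,1\}^d$. Adding an integer to $f$ leaves the data unchanged, so we measure the error of an estimate by
\[
 \err(\fhat,f)=\min_{q^\star\in\Z}\|\fhat+q^\star-f\|_\infty .
\]

Fanuel and Tyagi \cite{FT} average the points $z_i=\exp(\iota2\pi y_i)$ over nearest neighbours and then unwrap the resulting phases. For Lipschitz $f$ and $\sigma\le\frac1{2\pi}$, their main theorem \cite[Theorem 4]{FT} bounds the error by $O((\log n/n)^{1/(d+2)})$ with probability at least $1-1/n$. In \cite{FT2} they obtain $O((\log n/n)^{\beta/(2\beta+1)})$ for univariate functions of H\"older smoothness $\beta$. These are the usual rates of regression without wrapping. They do not say how much accuracy wrapping costs, or at what noise level recovery breaks down.

\subsection{The exact error for unwrapping noisy modulo $1$ data}
Let $\cI=\cI(\sigma)$ be the Fisher information for the location of $\eta_i\bmod 1$, and put $N=n\cI$. Our first result is stated informally below. The full statement is Theorem~\ref{thm:main}.

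\begin{theorem}\label{thm:intro1}
Let $d\ge1$ and $\beta>0$, and let $\sigma=\sigma_n$ be bounded away from zero. A function in a H\"older class with exponent $\beta$ and constant $M$ can be recovered consistently, uniformly over the class, if and only if $N\to\infty$. Equivalently, $\log n-4\pi^2\sigma^2\to\infty$. In that case the smallest error that can be guaranteed with probability tending to one is
\[
 (C_0+o(1))\,M^{\frac d{2\beta+d}}\Big(\frac{\log N}{N}\Big)^{\frac\beta{2\beta+d}},
\]
with $C_0$ given by \eqref{eq:Cnu}. For $\beta\le1$ we have $C_0=\big(\frac{d+\beta}{2\beta^2}\big)^{\beta/(2\beta+d)}$.
\end{theorem}

The constant is a maximum over the faces of the cube. For $\beta\le1$ and $d\ge3$, it is set by the faces of dimension one and two, and the interior plays no role.

Theorem~\ref{thm:main} also gives the exact constant when the failure probability must be polynomially small, which allows a direct comparison with \cite{FT}. Take $d=\beta=1$, failure probability $1/n$, and the noise level $\sigma=0.12$ of their experiments. Their bound is about $51\,(M\log n/n)^{1/3}$. The optimal constant, which our estimator approaches, is below $0.46$ (Remark~\ref{rem:compare}).

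\subsection{Tightness of the SDP relaxation under Gaussian noise}
Cucuringu and Tyagi \cite{CT} proposed to denoise $z$ by solving
\begin{equation}\label{qcqp}
 \min_{g\in\bbT_n}\ \lambda g^*Lg-2\real(g^*z), \tag{QCQP}
\end{equation}
where $\bbT_n=\{g\in\C^n:|g_i|=1\ \forall i\}$, $\lambda>0$, and $L$ is the Laplacian of a graph $G=([n],E)$. They relaxed this nonconvex problem to
\begin{equation}\label{sdp}
 \min_{X\in\C^{(n+1)\times(n+1)}}\Tr(YX)\quad\text{s.t.}\quad X\succeq0,\ X_{ii}=1,
 \qquad Y=\begin{pmatrix}\lambda L&-z\\-z^*&0\end{pmatrix}. \tag{SDP}
\end{equation}
We call \eqref{sdp} \emph{tight} if its solution is unique and of the form $\binom{\ghat}{1}\binom{\ghat}{1}^*$. Then $\ghat$ is the unique solution of \eqref{qcqp}.

Let $h_i=\exp(\iota2\pi f(x_i))$, and let $\triangle$ be the maximum degree of $G$. Tightness is proved in \cite[Theorem 7]{FT} when $\|z-h\|_\infty$ and $\lambda\triangle$ are below small constants. For fixed $\sigma>0$ the first condition fails, since $\|z-h\|_\infty\to2$ in probability. The second permits very little smoothing. Section 5.2 of \cite{FT} asks for an analysis under Gaussian noise which gives $\|\ghat-h\|_\infty\ll\|z-h\|_\infty$ and identifies a good value of $\lambda$.

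\paragraph{Main result.} We provide such an analysis. Theorems~\ref{thm:det} and~\ref{thm:random} treat arbitrary graphs, and the following is a special case of Corollary~\ref{cor:grid}.

\begin{theorem}\label{thm:intro2}
Let $f$ be Lipschitz, let $\sigma>0$ be fixed, and let $G$ be the nearest neighbour grid graph. With probability at least $1-1/n$, \eqref{sdp} is tight provided that
\[
 C(\log n)^{2/\min\{d,3\}}\le\lambda\le c\,n^{2/d}.
\]
For $d\le3$, a suitable $\lambda$ in this range gives the minimax rate $\|\ghat-h\|_\infty=O((\log n/n)^{1/(d+2)})$. For every $d$, tightness and this rate hold on a denser proximity graph.
\end{theorem}

We also show that $\lambda\triangle<1/2$ implies tightness for \emph{every} $z$, and that $1/2$ cannot be increased (Proposition~\ref{prop:small}). This contains \cite[Theorem 7]{FT}.

\subsection{Notation and outline of paper}
\paragraph{Notation.} We write $\iota=\sqrt{-1}$ and $[n]=\{1,\dots,n\}$. A \emph{box} is a product of $d$ closed intervals, possibly unbounded. The $L_2$ and uniform norms on a box $Q$ are $\|\cdot\|_{2,Q}$ and $\|\cdot\|_{\infty,Q}$. Write $\beta=l+\alpha$ with $l\ge0$ an integer and $0<\alpha\le1$. For $g\in C^l(Q)$ put
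\[
 |g|_{\beta,Q}=\max_{|\gamma|=l}\ \sup_{x\ne x'\in Q}\frac{|D^\gamma g(x)-D^\gamma g(x')|}{\|x-x'\|_\infty^\alpha}.
\]
We omit $Q$ when it is the whole domain of $g$. Throughout, $s=\beta/(2\beta+d)$.

\paragraph{Outline of paper.} Section~\ref{sec:minimax} constructs the estimator and proves matching upper and lower bounds. Section~\ref{sec:sdp} concerns \eqref{sdp} and can be read independently. Section~\ref{sec:discussion} discusses earlier work and open questions. Standard tools are collected in Appendix~\ref{app}.

\section{Denoising and unwrapping with the optimal constant}\label{sec:minimax}
\subsection{Problem setup}
Fix $d$, positive numbers $\beta,M,\kappa,\sigma_0$, and a confidence exponent $\nu\ge0$. We allow any $\sigma=\sigma_n\ge\sigma_0$. The unknown function belongs to
\[
 \cF=\{f:[0,1]^d\to\R\ :\ |f|_\beta\le M,\ \ \|D^\gamma f\|_\infty\le\kappa\text{ for }1\le|\gamma|\le l\}.
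\]
For $\beta=1$ this is the Lipschitz class of \cite{FT}. For $\beta>1$ a bound on the lower derivatives, also assumed in \cite{FT2}, is needed. Indeed, adding $m-1$ times a coordinate function to $f$ does not change the data.

Put $\mu=e^{-2\pi^2\sigma^2}$, so that $\E z_i=\mu h_i$. The density of $\eta_i\bmod1$, its score and its Fisher information are
\[
 p(t)=1+2\sum_{a\ge1}\mu^{a^2}\cos(2\pi at),\qquad \psi=-p'/p,\qquad \cI=\int_0^1\psi^2p .
\]
We view $p$ and $\psi$ as $1$-periodic functions on $\R$.

\begin{fact}\label{fact:p}
With constants depending only on $\sigma_0$,
\[
 c\le p\le C,\qquad \|p'\|_\infty+\|p''\|_\infty+\|\psi\|_\infty+\|\psi'\|_\infty\le C\mu,\qquad c\mu^2\le\cI\le C\mu^2 .
\]
\end{fact}
\begin{proof}
The density $p$ is an average of translates of the density for $\sigma_0$, which is positive and continuous. The derivative bounds follow by differentiating the series, since $\mu\le e^{-2\pi^2\sigma_0^2}<1$. Finally $\cI\asymp\int_0^1(p')^2=8\pi^2\sum_aa^2\mu^{2a^2}\asymp\mu^2$.
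\end{proof}

Thus $N=n\cI\asymp ne^{-4\pi^2\sigma^2}$. Unless stated otherwise we assume that $N\to\infty$. Define the rate, a bandwidth and two related quantities by
\[
 r_N=M^{1-2s}\Big(\frac{\log N}N\Big)^s,\qquad
 b=\Big\lceil\Big(\frac{M^2N}{\log N}\Big)^{\frac1{2\beta+d}}\Big\rceil^{-1},\qquad r=Mb^\beta,\qquad k=nb^d .
\]
These satisfy
\begin{equation}\label{eq:scales}
 r\sim r_N\to0,\qquad k\cI r^2\sim\log N,\qquad b^{-1}=N^{\frac1{2\beta+d}+o(1)},\qquad k=(mb)^d\to\infty .
\end{equation}

\paragraph{The constant.} Near a face of dimension $j$, the cube looks like $\Omega_j=\R^j\times[0,\infty)^{d-j}$. For $0\le j\le d$ let
\[
 A_j=\sup\{\|g\|_{\infty,\Omega_j}\ :\ |g|_{\beta,\Omega_j}\le1,\ \|g\|_{2,\Omega_j}\le1\}.
\]
This number is positive, and it is finite by Fact~\ref{fact:holder}. Normalizing $g$ by a dilation and a scalar factor gives
\begin{equation}\label{eq:GN}
 \|g\|_\infty\le A_j\,|g|_\beta^{1-2s}\|g\|_2^{2s}\qquad\text{on }\Omega_j .
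\end{equation}
The minimax constant at failure probability $N^{-\nu}$ will be
\begin{equation}\label{eq:Cnu}
 C_\nu=\max_{0\le j\le d}A_jt_j^{2s},\qquad\text{where}\quad t_j=\Big(\frac{2j}{2\beta+d}+2\nu\Big)^{1/2}.
\end{equation}

\begin{fact}\label{fact:explicit}
If $\beta\le1$, then $C_\nu^{1/s}=\frac{d+\beta}{\beta^2}\max_{0\le j\le d}2^{-j}\big(j+\nu(2\beta+d)\big)$. In particular $C_0^{1/s}=\frac{d+\beta}{2\beta^2}$.
\end{fact}
\begin{proof}
If $|g|_\beta\le1$ and $|g(x_0)|=a$, then $|g(x_0+x)|\ge(a-\|x\|_\infty^\beta)_+$. Since $x_0+\Omega_j\subset\Omega_j$,
\[
 \|g\|_2^2\ge\int_{\Omega_j}(a-\|x\|_\infty^\beta)_+^2\,dx=2^ja^{1/s}\,d\!\int_0^1(1-t^\beta)^2t^{d-1}dt=\frac{2^{j+1}\beta^2a^{1/s}}{(d+\beta)(d+2\beta)} .
\]
Equality holds for $g=(a-\|x\|_\infty^\beta)_+$. Hence $A_j^{1/s}=(d+\beta)(d+2\beta)/(2^{j+1}\beta^2)$, and we substitute this in \eqref{eq:Cnu}.
\end{proof}

In the rest of this section, $C$ and $c$ may depend on the fixed parameters and on an accuracy $\eps\in(0,1)$. They do not depend on $n$, $\sigma$, $f$, or the integer $J$ introduced next. The symbols $O$ and $o$ refer to $n\to\infty$ with $J$ fixed, uniformly over $f\in\cF$.

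\subsection{Nearly optimal local weights}
Let $T>l$ and $J$ be positive integers. We estimate $f$ around the points of the coarse grid $\cU=(b/J)\Z^d\cap[0,1]^d$. This grid divides the cube into closed \emph{cells} of side $b/J$. Assign each $x_i$ to one cell containing it. By \eqref{eq:scales}, every cell receives $(1+o(1))kJ^{-d}$ sample points.

For $u\in\cU$, the window $Q_u=\{x\in[0,1]^d:\|x-u\|_\infty\le Tb\}$ is a union of cells. The \emph{type} of $u$ is the number of its coordinates that lie in $[Tb,1-Tb]$. There are $O(b^{-j})$ points of type $j$, and $|\cU|\le N$ for large $n$.

\begin{lemma}\label{lem:weights}
Given $\eps$, there are integers $T,J_0$ and numbers $a_j,c_j>0$ with
\begin{equation}\label{eq:ac}
 a_j+(t_j+\eps)c_j\le A_j(t_j+\eps)^{2s}+\eps,\qquad 0\le j\le d,
\end{equation}
such that the following holds for each fixed $J\ge J_0$ and large $n$. Every $u\in\cU$ of type $j$ has deterministic real weights $w_i=w_i(u)$, zero unless $x_i\in Q_u$, which satisfy
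\begin{gather}
 \Big|g(u)-\sum_iw_ig(x_i)\Big|\le a_jb^\beta|g|_{\beta,Q_u}\quad\text{for all }g,\label{eq:bias}\\
 \|w\|_2^2\le(1+o(1))c_j^2/k,\qquad\|w\|_\infty=O(1/k).\label{eq:wnorm}
\end{gather}
\end{lemma}
\begin{proof}
Put $t=t_j+\eps$, $a'=(1-2s)A_jt^{2s}$ and $c'=2sA_jt^{2s-1}$. Then $a'+tc'=A_jt^{2s}$, so we may fix $a_j>a'$ and $c_j>c'$ satisfying \eqref{eq:ac}. By \eqref{eq:GN} and the weighted AM--GM inequality,
\begin{equation}\label{eq:additive}
 \|g\|_\infty\le a'|g|_\beta+c'\|g\|_2\qquad\text{on }\Omega_j .
\end{equation}

Move $u$ to the origin and dilate by $1/b$. Once $2Tb<1$, the window becomes $Q=\Omega\cap[-T,T]^d$, where $\Omega$ is a copy of $\Omega_j$ up to translation, reflections and a permutation of coordinates. For $g$ on $Q$ write $[g]=|g|_{\beta,Q}+\|g\|_{2,Q}$. Let $\chi_T$ be the cutoff of Fact~\ref{fact:holder}. Extending $\chi_Tg$ by zero to $\Omega$ does not increase its seminorm, because a segment in $\Omega$ leaves $Q$ at a point where $\chi_Tg$ and its derivatives vanish. Hence \eqref{eq:additive} and Fact~\ref{fact:holder}(ii) give
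\[
 |g(0)|\le a'|g|_{\beta,Q}+c'\|g\|_{2,Q}+CT^{-\alpha}[g],
\]
with $C$ independent of $T$.

For a cell $B\subset Q$, let $n_B$ be the number of its sample points and $\bar g_B$ the average of $g$ over them. Put $\|g\|_\circ^2=J^{-d}\sum_B\bar g_B^2$. By Fact~\ref{fact:holder}(i), $|g-\bar g_B|\le CJ^{-\alpha}[g]$ on $B$. Therefore
\[
 \|g\|_{2,Q}\le\|g\|_\circ+CT^{d/2}J^{-\alpha}[g].
\]
Choose first $T$ and then $J_0$ large. The last two displays yield $|g(0)|\le a_j|g|_{\beta,Q}+c_j\|g\|_\circ$ for all $g$ with finite seminorm.

By the Hahn--Banach theorem, a linear functional bounded by a sum of two seminorms is a sum of two functionals, each bounded by one of them. A functional bounded by $c_j\|\cdot\|_\circ$ has the form $J^{-d}\sum_BK_B\bar g_B$ with $J^{-d}\sum_BK_B^2\le c_j^2$. So there are such numbers $K_B$ with
\[
 \Big|g(0)-J^{-d}\sum_BK_B\bar g_B\Big|\le a_j|g|_{\beta,Q}.
\]
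Set $w_i=J^{-d}K_B/n_B$ for the sample points of $B$. Undoing the dilation gives \eqref{eq:bias}, and $n_B\sim kJ^{-d}$ gives \eqref{eq:wnorm}.
\end{proof}

\subsection{Denoising, unwrapping and a score correction}
The estimator is Algorithm~\ref{alg}. Its first two steps are the denoising and unwrapping scheme of \cite{FT}, run on $\cU$ with the weights of Lemma~\ref{lem:weights}. The last step is a one-step likelihood correction in the manner of Le Cam (see \cite[Section 5.7]{vdV}), computed from the same data.

\begin{algorithm}[ht]
\caption{Recovery from modulo samples with a score correction}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Denoise.} For $u\in\cU$ compute $\widetilde h(u)=\sum_iw_i(u)z_i$.
\State \textbf{Unwrap.} Traverse a spanning tree of the nearest neighbour graph on $\cU$. At each $u$, let $\widetilde f(u)$ be the element of $\frac1{2\pi}\arg\widetilde h(u)+\Z$ closest to the value at the parent of $u$. At the root, take the element in $[0,1)$.
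\State \textbf{Fit.} Let $P_u$ be the least squares polynomial of degree at most $l$ for the values of $\widetilde f$ on $(u+b\Z^d)\cap Q_u$.
\State \textbf{Correct.} For $x\in[0,1]^d$, let $u$ be a nearest point of $\cU$, and output
\[
 \fhat(x)=P_u(x)+\frac1{\cI}\sum_iw_i(u)\,\psi\big(y_i-P_u(x_i)\big).
\]
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:pilot}
There is a constant $C'$, independent of $J$, such that with probability $1-o(N^{-\nu})$ some $q^\star\in\Z$ satisfies $\|P_u+q^\star-f\|_{\infty,Q_u}\le C'r$ for all $u\in\cU$.
\end{lemma}
\begin{proof}
Let $h=\exp(\iota2\pi f)$. A derivative of $h$ of order $l$ is $h$ times a polynomial in the $D^\gamma f$ with $1\le|\gamma|\le l$. All these factors are bounded and $\alpha$-H\"older, so the real and imaginary parts of $h$ have seminorm at most $C$. By \eqref{eq:bias}, $|\E\widetilde h(u)-\mu h(u)|\le C\mu r$. Hoeffding's inequality, \eqref{eq:wnorm}, \eqref{eq:scales} and Fact~\ref{fact:p} give
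\[
 |\widetilde h(u)-\E\widetilde h(u)|\le C\sqrt{\log N/k}\le C\mu r
\]
for all $u\in\cU$, except with probability $O(N^{-\nu-1})$.

On this event $\frac1{2\pi}\arg\widetilde h(u)\equiv f(u)+\delta_u\pmod1$, with $|\delta_u|\le Cr$. For large $n$, the values $f(u)+\delta_u$ at neighbouring points differ by less than $1/2$. Induction along the tree gives $\widetilde f(u)+q^\star=f(u)+\delta_u$ with a single integer $q^\star$.

The set $(u+b\Z^d)\cap Q_u$ is a product grid with between $T+1$ and $2T+1$ points on each axis. After rescaling there are finitely many such sets, and they do not depend on $J$. So the least squares fit reproduces polynomials of degree at most $l$, and has norm at most $C$ from $\ell_\infty$ to $L_\infty(Q_u)$. The claim follows, since $f$ is within $Cr$ of a Taylor polynomial on $Q_u$.
\end{proof}

Next we linearize the correction. A pointwise Taylor expansion of $\psi$ leaves a remainder of order $r^2/\mu$, which is too large when $\sigma$ grows quickly. We therefore expand only the expectation, and control the fluctuation by chaining. Put
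\[
 \xi_u=\frac1{\cI}\sum_iw_i(u)\psi(\eta_i).
\]

\begin{lemma}\label{lem:linear}
With probability $1-o(N^{-\nu})$, the following holds for all $u\in\cU$ and all polynomials $P$ of degree at most $l$ with $\|f-P\|_{\infty,Q_u}\le C'r$:
\[
 \frac1{\cI}\sum_iw_i(u)\psi(y_i-P(x_i))=\sum_iw_i(u)(f-P)(x_i)+\xi_u+O(r^2).
\]
\end{lemma}
\begin{proof}
Fix $u$ and put $\Delta_i=(f-P)(x_i)$. By periodicity, $\psi(y_i-P(x_i))=\psi(\eta_i+\Delta_i)$. The function
\[
 \Psi(\Delta)=\E\psi(\eta_1+\Delta)=\int_0^1\psi(t)p(t-\Delta)\,dt
\]
satisfies $\Psi(0)=0$, $\Psi'(0)=\cI$ and $|\Psi''|\le\|\psi\|_\infty\|p''\|_\infty\le C\cI$. There are $O(k)$ nonzero weights, so $\|w\|_1=O(1)$. Hence $\cI^{-1}\sum_iw_i\Psi(\Delta_i)=\sum_iw_i\Delta_i+O(r^2)$.

It remains to bound the centered process
\[
 Z_P=\frac1{\cI}\sum_iw_i\big[\psi(\eta_i+\Delta_i)-\psi(\eta_i)-\Psi(\Delta_i)\big].
\]
Since $\|\psi'\|_\infty\le C\mu$, Hoeffding's inequality shows that $Z_P$ and $Z_P-Z_{P'}$ have sub-Gaussian norms at most $\theta r$ and $\theta\|P-P'\|_{\infty,Q_u}$, where
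\[
 \theta=C\mu\|w\|_2/\cI=O\big((k\cI)^{-1/2}\big)=O\big(r/\sqrt{\log N}\big).
\]
The admissible $P$ form a deterministic set of diameter at most $2C'r$ in a normed space of dimension $\binom{l+d}d$. By Fact~\ref{fact:conc}(iii) and the tail bound at one fixed $P$, we get $\sup_P|Z_P|\le C\theta r(1+t)$ with probability at least $1-4e^{-t^2}$. Take $t^2=(\nu+2)\log N$ and a union bound over $\cU$.
\end{proof}

\subsection{A testing bound for wrapped Gaussian samples}
The lower bound rests on the following estimate, which is uniform in $\sigma\ge\sigma_0$.

\begin{lemma}\label{lem:test}
For finitely many real $\Delta_i$, let $p^\pm(y)=\prod_ip(y_i\mp\Delta_i)$. If $\cI\Delta_i^2\le2$ for all $i$, then
\[
 H:=\int\sqrt{p^+p^-}\ \ge\ \prod_i\big(1-\cI\Delta_i^2/2\big),\qquad
 \int\min\{p^+,p^-\}\ \ge\ H\exp\big(-C\sqrt{\cI}\,\|\Delta\|_2\big).
\]
\end{lemma}
\begin{proof}
Over one period, $\|(\sqrt p)'\|_2^2=\cI/4$. So the squared $L_2$ distance between $\sqrt{p(\cdot-\Delta_i)}$ and $\sqrt{p(\cdot+\Delta_i)}$ is at most $\cI\Delta_i^2$. This gives the first bound.

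Let $\bar\E$ denote expectation under the product density $\sqrt{p^+p^-}/H$, and let $\Lambda=\log(p^+/p^-)$. By Jensen's inequality,
\[
 \int\min\{p^+,p^-\}=H\,\bar\E e^{-|\Lambda|/2}\ge He^{-\bar\E|\Lambda|/2}.
\]
Each factor of this product density is even, and the $i$th summand of $\Lambda$ is odd in $y_i$. The summands are therefore independent and centered. The $i$th one is bounded by $2\|\psi\|_\infty|\Delta_i|$, so $\bar\E\Lambda^2\le C\cI\|\Delta\|_2^2$ by Fact~\ref{fact:p}.
\end{proof}

\subsection{Main result: matching upper and lower bounds}
\begin{theorem}[Main result]\label{thm:main}
Let $\sigma=\sigma_n\ge\sigma_0$, $N=n\cI(\sigma)$, $\nu\ge0$ and $\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] If $N\to\infty$, then Algorithm~\ref{alg}, with suitable fixed $\eps,T,J$, satisfies
\[
 \sup_{f\in\cF}\Pr\big(\err(\fhat,f)>(1+\delta)C_\nu r_N\big)=o(N^{-\nu}).
\]
\item[(ii)] If $N\to\infty$, there is $c>0$ such that, for large $n$, every estimator satisfies
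\[
 \sup_{f\in\cF}\Pr\big(\err(\fhat,f)>(1-\delta)C_\nu r_N\big)\ge1-\exp(-N^{c-\nu}).
\]
The right side tends to $1$ if $\nu=0$, and is of larger order than $N^{-\nu}$ if $\nu>0$.
\item[(iii)] For every value of $N$, every estimator satisfies
\[
 \sup_{f\in\cF}\Pr\Big(\err(\fhat,f)\ge\min\big\{\tfrac14,\tfrac1{2\sqrt N}\big\}\Big)\ge\tfrac16 .
\]
\end{enumerate}
Parts (ii) and (iii) remain true if the error is measured only at the sample points.
\end{theorem}

\begin{proof}
(i) Let $u$ have type $j$. The variable $\xi_u$ is a sum of independent centered terms of size $O(1/(k\cI))$. Its variance is $\|w\|_2^2/\cI\le(1+o(1))c_j^2/(k\cI)$. Since $r\to0$, Bernstein's inequality and \eqref{eq:scales} give
\[
 \Pr\big(|\xi_u|>(t_j+\eps)c_jr\big)\le2N^{-(t_j+\eps)^2/2+o(1)} .
\]
There are at most $N^{j/(2\beta+d)+o(1)}$ points of type $j$. By the definition of $t_j$, with probability $1-o(N^{-\nu})$ none of these events occurs.

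Assume this, together with the events of Lemmas~\ref{lem:pilot} and~\ref{lem:linear}. Let $x\in[0,1]^d$ have nearest point $u\in\cU$, of type $j$. Apply Lemma~\ref{lem:linear} to $P=P_u+q^\star$ and put $g=f-P$. Since $\psi$ is periodic,
\[
 \fhat(x)+q^\star-f(x)=\big(g(u)-g(x)\big)+\Big(\sum_iw_ig(x_i)-g(u)\Big)+\xi_u+O(r^2).
\]
We have $|g|_{\beta,Q_u}=|f|_{\beta,Q_u}\le M$ and $\|g\|_{\infty,Q_u}\le C'r$. By Fact~\ref{fact:holder}(i), applied after dilating by $1/b$, the first term is at most $CJ^{-\alpha}r$ in absolute value. Fix $J\ge J_0$ so that this is at most $\eps r$. The second term is at most $a_jr$ by \eqref{eq:bias}. Now \eqref{eq:ac} gives
\[
 \err(\fhat,f)\le\Big(\max_jA_j(t_j+\eps)^{2s}+2\eps+o(1)\Big)r .
\]
For small $\eps$ and large $n$, this is at most $(1+\delta)C_\nu r_N$.

\medskip
(ii) Let $j$ attain the maximum in \eqref{eq:Cnu}, so that $t_j>0$. There is a compactly supported $g$ on $\Omega_j$ with
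\[
 |g|_\beta\le1,\qquad\|g\|_2<t_j,\qquad\max g>(1-\delta)C_\nu .
\]
To obtain it, take a near maximizer in the definition of $A_j$. Multiply it by a wide cutoff (Fact~\ref{fact:holder}(ii)), by a sign, and by a constant slightly below $1$. Then replace $g$ by $\rho^\beta g(\cdot/\rho)$ with $\rho^{\beta+d/2}=t_j$. This last step preserves the seminorm, multiplies the $L_2$ norm by $t_j$, and multiplies the maximum by $t_j^{2s}$.

Fix $\ell\ge1$ with $\ell^\alpha\ge2\max_{|\gamma|=l}\|D^\gamma g\|_\infty$. Choose $S\asymp b^{-j}$ points $u_a\in[0,1]^j\times\{0\}^{d-j}$ such that the functions $g_a=r\,g((\cdot-u_a)/b)$ have supports inside the cube, at mutual $\ell_\infty$ distance at least $\ell b$. For $\theta\in\{\pm1\}^S$ let $f_\theta=\sum_a\theta_ag_a$. The choice of $\ell$ handles pairs of points in different supports, so $|f_\theta|_\beta\le M$. The derivatives of orders $1,\dots,l$ are $O(b^\alpha)$. Thus $f_\theta\in\cF$ for large $n$.

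Since $mb\to\infty$, for each $a$ there is a sample point $x$ with $(1-\delta)C_\nu r_N<g_a(x)<1/4$. If the error of $\fhat$ at the sample points is at most $(1-\delta)C_\nu r_N$, then $\theta_a$ is the sign of $\sin(2\pi\fhat(x))$. So such an estimate determines $\theta$.

Draw $\theta$ uniformly. Different signs affect disjoint sets of independent observations. Hence no rule recovers $\theta$ with probability greater than
\[
 \prod_a(1-e_a)\le\exp\Big(-\sum_ae_a\Big),\qquad e_a=\frac12\int\min\{p_a^+,p_a^-\},
\]
where $p_a^\pm$ are the densities of Lemma~\ref{lem:test} for $\Delta_i=g_a(x_i)$. We have $\max_i\cI\Delta_i^2\to0$. Convergence of Riemann sums gives, uniformly in $a$,
\[
 \cI\|\Delta\|_2^2\sim k\cI r^2\|g\|_2^2\sim\|g\|_2^2\log N .
\]
Lemma~\ref{lem:test} now gives $e_a\ge N^{-\|g\|_2^2/2-o(1)}$. Since $\|g\|_2^2/2<j/(2\beta+d)+\nu$, we conclude that $\sum_ae_a\ge N^{c-\nu}$ for some $c>0$.

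\medskip
(iii) Take the constant functions $\pm\Delta$, with $\Delta=\min\{\frac14,\frac1{2\sqrt N}\}$. An estimate with error less than $\Delta$ distinguishes them. The first bound of Lemma~\ref{lem:test} gives $H\ge1-N\Delta^2/2\ge7/8$. By the Cauchy--Schwarz inequality, the average error of any test is at least $\frac12\int\min\{p^+,p^-\}\ge H^2/4>1/6$.
\end{proof}

Theorem~\ref{thm:intro1} follows by taking $\nu=0$ and using Facts~\ref{fact:p} and~\ref{fact:explicit}.

\begin{remark}[Explicit weights]
For $\beta\le1$ one may take $T\ge C_\nu^{1/\beta}$ and weights of sum one, proportional to $K((x_i-u)/b)$ with $K(x)=(C_\nu-\|x\|_\infty^\beta)_+$. With norms taken over the dilated window, \eqref{eq:bias} and \eqref{eq:wnorm} then hold, up to $o(1)$, with the constants $a=C_\nu-\|K\|_2^2/\|K\|_1$ and $c=\|K\|_2/\|K\|_1$. At a point of type $j$, the proof of Fact~\ref{fact:explicit} gives $\|K\|_2\ge(C_\nu/A_j)^{1/(2s)}\ge t_j$. Hence $a+t_jc\le C_\nu$. As $c$ is bounded above and below uniformly in $u$, the proof of (i) goes through.
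\end{remark}

\begin{remark}\label{rem:compare}
Integration by parts gives $\E[\psi(\eta_1)\sin(2\pi\eta_1)]=2\pi\mu$. By Cauchy--Schwarz, $1/\cI\le\sinh(4\pi^2\sigma^2)/(4\pi^2)$. For $d=\beta=\nu=1$, Fact~\ref{fact:explicit} gives $C_1^3=6$. At $\sigma=0.12$ we obtain $(6/\cI)^{1/3}<0.46$, the value quoted in the introduction.
\end{remark}

\section{Denoising on a graph with the SDP relaxation}\label{sec:sdp}
\subsection{Problem setup}
Let $G=([n],E)$ be any undirected graph, and let $z\in\bbT_n$ and $\lambda>0$. Several letters from Section~\ref{sec:minimax} are reused here with a new meaning. Until Section~\ref{sec:random}, $\mu\in(0,1]$ is a free parameter. Put
\[
 K=1/\mu,\qquad\cL=K\lambda L,\qquad\zeta=Kz,\qquad R=(\Id+\cL)^{-1},\qquad u=R\zeta=(\mu\Id+\lambda L)^{-1}z .
\]
The matrix $R$ is symmetric, its entries are nonnegative, and its rows sum to one. The next theorem says that \eqref{sdp} is tight as soon as the linear estimate $u$ lies close to the circle.

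\begin{theorem}\label{thm:det}
\begin{enumerate}
\item[(i)] If $\max_i\big|1-|u_i|^2\big|\le\mu^3/20$, then \eqref{sdp} is tight.
\item[(ii)] Let $h\in\bbT_n$ and $\epsilon\le10^{-4}\mu^3$. Suppose that
\[
 \|u-h\|_\infty\le\epsilon\qquad\text{and}\qquad\max_i\Big|\sum_jR_{ij}\real(\bar h_j\zeta_j)-1\Big|\le\epsilon .
\]
Then \eqref{sdp} is tight and $\|\ghat-h\|_\infty\le120\,\epsilon/\mu$.
\end{enumerate}
\end{theorem}

The proofs in \cite{BBS,FT} start from a solution of the nonconvex problem and build a dual certificate from it. We start from a solution of \eqref{sdp}, whose dual matrix is automatically positive semidefinite. We then show that its upper left block is nonsingular, by applying it to one explicit test vector.

We identify $\C$ with the first coordinate axis of $\C^{n+1}$, and use the real inner product $\ip xy=\real(x^*y)$ with norm $|\cdot|$. Real $n\times n$ matrices act on functions $[n]\to\C^{n+1}$ in the vertex index. Products, inner products and inequalities between such functions are taken vertex by vertex. Define
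\[
 \Gamma(x,y)_i=\frac{K\lambda}2\sum_{j:\{i,j\}\in E}\ip{x_i-x_j}{y_i-y_j},\qquad\Gamma(x)=\Gamma(x,x)\ge0 .
\]
Expanding both sides verifies the product rule
\begin{equation}\label{eq:product}
 \cL\ip xy=\ip{\cL x}y+\ip x{\cL y}-2\Gamma(x,y).
\end{equation}

\subsection{Tightness of the SDP relaxation}
\subsubsection{Optimality conditions}
We use the KKT conditions of \cite[Lemma 4.3]{BBS}, in the form given in \cite[Lemma 6]{FT}. A feasible $X$ is optimal if and only if there is $S\succeq0$ with $S-Y$ real diagonal and $SX=0$. If this $S$ has rank $n$, then $X$ has rank one and is the only solution.

\begin{lemma}\label{lem:kkt}
There are unit vectors $v_1,\dots,v_n\in\C^{n+1}$ and $D\in\R^n$ such that
\begin{equation}\label{eq:kkt}
 A:=\cL+\diag(D)\succeq0,\qquad Av=\zeta,\qquad D=\ip v\zeta-\Gamma(v).
\end{equation}
If $A\succ0$, then \eqref{sdp} is tight and $v=\ghat$.
\end{lemma}
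\begin{proof}
The feasible set is compact, so there is a solution $X=VV^*$, with a dual matrix $S$. The rows $v_1,\dots,v_{n+1}$ of $V$ are unit vectors. After multiplying $V$ on the right by a unitary matrix, $v_{n+1}$ is the first basis vector. Let $A$ be $K$ times the upper left $n\times n$ block of $S$. From $SX=0$ we get $SV=0$, whose first $n$ rows read $Av=\zeta$. As $|v|=1$, \eqref{eq:product} gives $\ip v{\cL v}=\Gamma(v)$, and the formula for $D$ follows.

If $A\succ0$, then the singular matrix $S$ has rank $n$. Moreover $v=A^{-1}\zeta$ takes values in $\C$, so $X=\binom v1\binom v1^*$.
\end{proof}

This already settles the case of weak regularization.

\begin{proposition}\label{prop:small}
If $\lambda\triangle<1/2$, then \eqref{sdp} is tight for every $z\in\bbT_n$. No larger constant works for all graphs.
\end{proposition}
\begin{proof}
Take $\mu=1$. Then $A_{ii}v_i=z_i+\lambda\sum_{j:\{i,j\}\in E}v_j$ and $A_{ii}\ge0$. Taking norms gives $A_{ii}\ge1-\lambda\triangle>\lambda\triangle$. So $A$ is strictly diagonally dominant, and $A\succ0$.

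For a single edge and $z=(1,-1)$, the objective of \eqref{qcqp} is $\lambda|g_1-g_2|^2-2\real(g_1-g_2)$. If $\lambda>1/2$, it is minimized by the two points of $\bbT_2$ with $g_1-g_2=1/\lambda$.
\end{proof}

\subsubsection{A test vector for the dual matrix}
Put
\[
 w=v-u,\qquad e=\tfrac12|w|^2,\qquad q=\tfrac12(1-|u|^2),\qquad p=\ip vw=e+q .
\]
We have $\cL u=\zeta-u$ and $\cL v=\zeta-Dv$. Hence $\cL w=(1-D)v-w$, and \eqref{eq:product} yields
\begin{align}
 \cL q&=1-2q-\ip u\zeta+\Gamma(u),\label{eq:Lq}\\
 \cL e&=(1-D)p-2e-\Gamma(w).\label{eq:Le}
\end{align}

\begin{lemma}\label{lem:test-vector}
Let $B\ge8K^2$ and $\|q\|_\infty\le1/(5KB)$. Then $A\succ0$ and $\max_i|w_i|^2\le3/B$.
\end{lemma}
\begin{proof}
Let $a=1+\frac1{2K}$, and define the real vectors
\[
 \varphi=1+aq-Be,\qquad\omega=1+(a+B)q .
\]
By \eqref{eq:Le}, $Ae=(1-D)q-e-\Gamma(w)$. Therefore $A\varphi=\omega D+a\cL q-Bq+Be+B\Gamma(w)$. Substituting \eqref{eq:kkt} and \eqref{eq:Lq} gives
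\begin{equation}\label{eq:Aphi}
\begin{split}
 A\varphi={}&\big[a\Gamma(u)+B\Gamma(w)-\omega\Gamma(v)\big]+\big[Be+a\ip w\zeta\big]\\
 &+\big[(\omega-a)\ip v\zeta\big]+\big[a-(2a+B)q\big].
\end{split}
\end{equation}
Since $a\le\frac32\le\frac3{16}B$, we have $|\omega-1|\le\frac1{4K}$. We bound the four brackets from below, using $|\zeta|=K$.
\begin{enumerate}
\item We have $4Ka^2=4K+4+1/K\le a+B$. Hence $\frac{aB}{a+B}=a-\frac{a^2}{a+B}\ge1+\frac1{4K}\ge\omega$. As $v=u+w$, Cauchy--Schwarz gives $\frac{aB}{a+B}\Gamma(v)\le a\Gamma(u)+B\Gamma(w)$. So the first bracket is nonnegative.
\item The second is at least $\frac B2|w|^2-aK|w|\ge-\frac{a^2K^2}{2B}\ge-\frac9{64}$.
\item The third is at least $-K|\omega-a|\ge-\frac34$.
\item The fourth is at least $1+\frac1{2K}-\frac{11}{40K}\ge1$.
\end{enumerate}
Thus $A\varphi>0$ at every vertex.

The matrix $A$ is real, positive semidefinite, and nonpositive off the diagonal. If $Ax=0$ with $x\in\R^n$, then $|x|^\top A|x|\le x^\top Ax=0$, so $A|x|=0$. Then $|x|^\top A\varphi=0$, which forces $x=0$. Hence $A\succ0$.

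Finally, split $\varphi=\varphi_+-\varphi_-$ into positive and negative parts. Then
\[
 \varphi_-^\top A\varphi=\varphi_-^\top A\varphi_+-\varphi_-^\top A\varphi_-\le0,
\]
so $\varphi_-=0$. This means that $\frac B2|w|^2\le1+aq\le\frac32$.
\end{proof}

Taking $B=8K^2$ proves Theorem~\ref{thm:det}(i).

\subsection{$\ell_\infty$ error bound for \eqref{qcqp}}
Optimizing $B$ in Lemma~\ref{lem:test-vector} bounds $w$ only by a multiple of $\|q\|_\infty^{1/2}$. To get a linear bound, we treat the component of $w$ tangent to the circle separately.

\begin{lemma}\label{lem:linfty}
If $\|q\|_\infty\le\mu^3/7500$, then \eqref{sdp} is tight and
\[
 \|\ghat-u\|_\infty\le44K\|q\|_\infty+18\|R\Gamma(u)\|_\infty .
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:test-vector} with $B=1500K^2$. It gives $v=\ghat\in\bbT_n$ and $W:=\|w\|_\infty\le1/(22K)$. Put $P=\|p\|_\infty$, so that $P\le\|q\|_\infty+W^2/2\le1/4$. For $x\in\{u,v,w\}$ put $\gamma_x=\|R\Gamma(x)\|_\infty$.

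By \eqref{eq:Le}, $\Gamma(w)=(1-D)p-e-(\Id+\cL)e$. Apply $R$, and use $e\ge0$ and $|1-D|\le2K+\Gamma(v)$. This gives $\gamma_w\le2KP+\gamma_v/4$. Also $\gamma_v\le2\gamma_u+2\gamma_w$. Hence
\begin{equation}\label{eq:gammas}
 \gamma_w\le4KP+\gamma_u,\qquad\gamma_v\le8KP+4\gamma_u .
\end{equation}

Write $w=pv+\tau\,\iota v$, where $\tau=\ip{\iota v}w$. The formulas for $\cL w$ and $\cL v$ give
\[
 \ip{\iota v}{\cL w}=-\tau,\qquad\ip{\iota\cL v}w=p\ip{\iota\zeta}v+\tau\Gamma(v).
\]
By \eqref{eq:product},
\[
 (\Id+\cL)\tau=p\ip{\iota\zeta}v+\tau\Gamma(v)-2\Gamma(\iota v,w).
\]
Here $|\tau|\le1$ and $2|\Gamma(\iota v,w)|\le\Gamma(v)+\Gamma(w)$. Applying $R$ and then \eqref{eq:gammas}, we find $\|\tau\|_\infty\le KP+2\gamma_v+\gamma_w\le21KP+9\gamma_u$. Therefore
\[
 W\le P+\|\tau\|_\infty\le22K\|q\|_\infty+11KW^2+9\gamma_u .
\]
Since $11KW^2\le W/2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(ii)]
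We have $\|q\|_\infty\le\epsilon+\epsilon^2/2\le1.01\epsilon$, so Lemma~\ref{lem:linfty} applies. By \eqref{eq:Lq},
\[
 R\Gamma(u)=q+Rq+R\ip{u-h}\zeta+\big(R\ip h\zeta-1\big).
\]
Thus $\|R\Gamma(u)\|_\infty\le2.02\epsilon+K\epsilon+\epsilon\le4.02K\epsilon$. It follows that
\[
 \|\ghat-h\|_\infty\le(44\cdot1.01+18\cdot4.02+1)K\epsilon\le120K\epsilon.\qedhere
\]
\end{proof}

\subsection{Gaussian noise and the choice of $\lambda$}\label{sec:random}
From now on $\mu=e^{-2\pi^2\sigma^2}$ again. The hypothesis of Theorem~\ref{thm:det}(ii) then becomes a bound on the bias and variance of the smoother $R$.

\begin{theorem}\label{thm:random}
Let $n\ge3$, $h\in\bbT_n$ and $z_i=h_i\exp(\iota2\pi\eta_i)$, with $\eta_i\sim\mathcal N(0,\sigma^2)$ i.i.d. Suppose that
\[
 \epsilon:=\|Rh-h\|_\infty+\frac{8\pi\sigma}\mu\sqrt{\max_i(R^2)_{ii}\,\log n}\ \le\ 10^{-4}\mu^3 .
\]
Then, with probability at least $1-1/n$, \eqref{sdp} is tight and $\|\ghat-h\|_\infty\le120\,\epsilon/\mu$.
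\end{theorem}
\begin{proof}
Let $\rho^2=\max_i(R^2)_{ii}=\max_i\sum_jR_{ij}^2$. We have $\E u=Rh$ and $\E R\ip h\zeta=1$. Consider the real and imaginary parts of the $u_i$, and the entries of $R\ip h\zeta$. Each of these $3n$ variables is a $2\pi K\rho$-Lipschitz function of $\eta$. By Fact~\ref{fact:conc}(ii), it deviates from its mean by more than $2\pi K\rho\sigma\sqrt{8\log n}$ with probability at most $2n^{-4}$. So the hypotheses of Theorem~\ref{thm:det}(ii) hold, except with probability $6n^{-3}\le1/n$.
\end{proof}

We return to model \eqref{eq:model} and identify the vertices with $[m]^d$. The \emph{grid graph} joins vertices at Euclidean distance one. To define the \emph{block graph}, let $\ell=\lceil m(\log n/n)^{1/(2\beta+d)}\rceil$ and partition $[m]^d$ into boxes with between $\ell$ and $2\ell$ vertices per side. Then add to the grid graph all edges inside each box.

\begin{corollary}\label{cor:grid}
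Let $0<\beta\le1$, $|f|_\beta\le M$, $\sigma>0$ and $d_0=\min\{d,3\}$. There are $C,c>0$, depending only on $d,\beta,M,\sigma$, such that for $n\ge C$ each of the following holds with probability at least $1-1/n$.
\begin{enumerate}
\item[(i)] On the grid graph, if $C(\log n)^{2/d_0}\le\lambda\le cm^2$, then \eqref{sdp} is tight and
\[
 \|\ghat-h\|_\infty\le C\Big((\sqrt\lambda/m)^\beta+\lambda^{-d_0/4}\sqrt{\log n}\Big).
\]
For $d\le3$ and $\lambda=m^2(\log n/n)^{2/(2\beta+d)}$, this is $O((\log n/n)^s)$.
\item[(ii)] On the block graph with $\lambda=\mu$, \eqref{sdp} is tight and $\|\ghat-h\|_\infty\le C(\log n/n)^s$.
\end{enumerate}
\end{corollary}
\begin{proof}
In each case we bound the two terms of $\epsilon$ and apply Theorem~\ref{thm:random}. Note that $|h_i-h_j|\le2\pi M\|x_i-x_j\|_\infty^\beta$.

(i) Fix a vertex $i$ and let $F_j=\|j-i\|_2^2$. Then $-LF\le2d$ at every vertex, including those on the boundary. Since $RF=F-R\cL F$, we get $(RF)_i\le2dK\lambda$. By Jensen's inequality,
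\[
 |(Rh-h)_i|\le2\pi M\big(\sqrt{2dK\lambda}/(m-1)\big)^\beta .
\]

The Laplacian of a path on $m$ vertices has eigenvalues $4\sin^2\frac{\pi a}{2m}\ge4a^2/m^2$, for $0\le a<m$. Its nonconstant unit eigenvectors have entries bounded by $\sqrt{2/m}$. So the diagonal of its heat kernel at time $t$ is at most
\[
 \frac1m+\frac2m\sum_{a\ge1}e^{-4ta^2/m^2}\le\frac1m+t^{-1/2},
\]
and it is also at most $1$. The heat kernel of the grid is a product of $d$ such kernels. Using $K\ge1$, $d_0\le3$ and $\lambda\le m^2$, we obtain
\[
 (R^2)_{ii}=\int_0^\infty te^{-t}(e^{-t\cL})_{ii}\,dt\le\int_0^\infty te^{-t}\big(m^{-1}+(t\lambda)^{-1/2}\big)^{d_0}dt\le C\lambda^{-d_0/2}.
\]
The stated range of $\lambda$ thus ensures that $\epsilon\le10^{-4}\mu^3$.

(ii) Here $\cL=L$. Let $L_0$ be the Laplacian of the disjoint union of the cliques on the boxes. Then $L\succeq L_0$, so $R^2\preceq R\preceq(\Id+L_0)^{-1}$. On a clique with $n'$ vertices, the diagonal entries of the last matrix equal $2/(n'+1)$. Hence $(R^2)_{ii}\le2\ell^{-d}$.

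Let $h'$ be constant on each box, and equal to $h$ at one of its vertices. Then $\|h-h'\|_\infty\le C(\ell/m)^\beta$. Only the grid edges contribute to $Lh'$, so $\|Lh'\|_\infty\le C(\ell/m)^\beta$ as well. The identity $Rh-h=(R-\Id)(h-h')-RLh'$ gives $\|Rh-h\|_\infty\le C(\ell/m)^\beta$. By the choice of $\ell$, $\epsilon\le C(\log n/n)^s$.
\end{proof}

Unwrapping $\frac1{2\pi}\arg\ghat_i$ as in the proof of Lemma~\ref{lem:pilot} recovers the samples $f(x_i)$ with error $O((\log n/n)^s)$. By Theorem~\ref{thm:main}(ii), this order is optimal.

\section{Discussion}\label{sec:discussion}
\subsection{Related work}
\begin{enumerate}
\item \emph{Modulo samples.} The representation on the circle and the programs \eqref{qcqp} and \eqref{sdp} are taken from \cite{CT}. Sequential unwrapping goes back to Itoh \cite{Itoh}, and its multivariate analysis is in \cite{FT}. The results closest to Theorem~\ref{thm:main} are the upper bounds of \cite{FT,FT2}. Tyagi \cite{Tyagi} proves $\ell_2$ bounds for two other relaxations of \eqref{qcqp}. One of them has the solution $(\Id+\lambda L)^{-1}z$, which is our vector $u$ up to a rescaling of $u$ and $\lambda$.

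\item \emph{Exact constants.} Korostelev \cite{Kor} found the minimax constant in the uniform norm for univariate Gaussian regression with $\beta\le1$. For $d=1$ and $\nu=0$, Fact~\ref{fact:explicit} returns his constant, with $1/\cI$ in place of the noise variance. Donoho \cite{Don} treated higher smoothness through optimal recovery. Korostelev and Nussbaum \cite{KN} considered density estimation, and Bertin \cite{Ber} considered multivariate anisotropic classes in white noise. The extremal problem behind $A_j$, the dual construction of weights, and the lower bound by bumps with random signs are all adapted from this line of work. Fisher information already appears in Efromovich's sharp $L_2$ constants for non-Gaussian regression \cite{Efr}. Our analysis adds the treatment of wrapping, uniformity as $\cI\to0$, and the comparison between faces of the cube at each confidence level.

\item \emph{Tightness proofs.} The dual certificate framework comes from \cite{BBS,FT}. The last step of Lemma~\ref{lem:test-vector} is the classical criterion for nonsingular M-matrices \cite[Chapter 6]{BP}, and $\Gamma$ is the usual carr\'e du champ. Applying a maximum principle to a function of two maps and their distance is in the spirit of the uniqueness theorem of J\"ager and Kaul for harmonic maps \cite{JK}.

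\item \emph{Edgewise relaxations.} Condat \cite{Con} relaxes \eqref{qcqp} with one small semidefinite constraint per edge. Beinert, Bresch and Steidl \cite{BBSt} give an equivalent model. Both papers observe tightness numerically. Our results apply to these relaxations too. With $s_i=(1-|g_i|^2)^{1/2}$ and uniform weights, the model of \cite{BBSt} reads
\[
 \max\ \real(g^*z)+\lambda\sum_{\{i,j\}\in E}\ell_{ij}\qquad\text{s.t.}\quad|g_i|\le1,\quad|\ell_{ij}-\real(\bar g_ig_j)|\le s_is_j .
\]
At an optimum $\ell_{ij}=\ip{v_i}{v_j}$, where $v_i=(g_i,s_i)$. Together with $v_{n+1}=(1,0)$, these vectors define a feasible point of \eqref{sdp} whose value is at most that of \eqref{qcqp}. If \eqref{sdp} is tight, it follows that $g=\ghat$.
\end{enumerate}

\subsection{Future directions}
Theorem~\ref{thm:main} is asymptotic, and Algorithm~\ref{alg} uses $\beta$, $M$ and $\sigma$. Adaptation to these parameters is not addressed here. Neither is the exact error when $\sigma_n\to0$, where the grid spacing eventually matters.

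For the SDP, we have not optimized the numerical constants or the powers of $\mu$ in Theorem~\ref{thm:det}. Corollary~\ref{cor:grid} is optimal in $n$ for fixed $\sigma$, but we do not know whether \eqref{sdp} stays tight all the way to the threshold $4\pi^2\sigma^2\approx\log n$.

\appendix
\section{Technical results}\label{app}
Fix a smooth $\chi:\R^d\to[0,1]$ that equals $1$ near the origin and has compact support in $(-1,1)^d$. Put $\chi_T=\chi(\cdot/T)$.

\begin{fact}\label{fact:holder}
Let $Q$ be a box whose sides have length at least $1$, and let $[g]=|g|_{\beta,Q}+\|g\|_{2,Q}$ be finite. The following hold with $C=C(d,\beta)$.
\begin{enumerate}
\item[(i)] For $|\gamma|\le l$, the derivative $D^\gamma g$ is bounded by $C[g]$ and is $\alpha$-H\"older with constant $C[g]$.
\item[(ii)] For $T\ge1$, $|\chi_Tg|_{\beta,Q}\le|g|_{\beta,Q}+CT^{-\alpha}[g]$.
\end{enumerate}
\end{fact}
\begin{proof}
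(i) Any $x\in Q$ lies in a unit cube inside $Q$. On that cube, $g$ is within $C|g|_{\beta,Q}$ of its Taylor polynomial of degree $l$ at $x$. This polynomial therefore has $L_2$ norm at most $C[g]$ there. Equivalence of norms on polynomials gives $|D^\gamma g(x)|\le C[g]$. Derivatives of order less than $l$ are then bounded and Lipschitz, hence $\alpha$-H\"older. Those of order $l$ are $\alpha$-H\"older by definition.

(ii) Expand $D^\gamma(\chi_Tg)$, for $|\gamma|=l$, by the Leibniz rule. The $\alpha$-H\"older constant of $\chi_T$ is at most $CT^{-\alpha}$. By (i), that of the term $\chi_TD^\gamma g$ is at most $|g|_{\beta,Q}+CT^{-\alpha}[g]$. Every other term contains a derivative of $\chi_T$, whose supremum and $\alpha$-H\"older constant are at most $C/T$. By (i) again, such a term contributes at most $C[g]/T$.
\end{proof}

Besides Hoeffding's inequality, we use three standard tail bounds. Parts (i) and (ii) are in \cite[Chapters 2 and 5]{BLM}. Part (iii) is Dudley's bound \cite[Theorem 8.1.6]{Ver}, combined with the volume estimate for covering numbers.

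\begin{fact}\label{fact:conc}
Let $t>0$.
\begin{enumerate}
\item[(i)] (Bernstein.) If the $X_i$ are independent and centered, with $|X_i|\le B$ and $\sum_i\E X_i^2\le V$, then $\Pr(|\sum_iX_i|>t)\le2\exp\big(-\frac{t^2/2}{V+Bt/3}\big)$.
\item[(ii)] (Gaussian concentration.) If $\eta\sim\mathcal N(0,\sigma^2\Id)$ and $F$ is $a$-Lipschitz for the Euclidean norm, then $\Pr(|F(\eta)-\E F(\eta)|>a\sigma t)\le2e^{-t^2/2}$.
\item[(iii)] (Chaining.) Let $(Z_x)$ be a process with continuous paths, indexed by a set of diameter at most $\rho$ in a normed space of dimension $d'$. Suppose that $Z_x-Z_{x'}$ has sub-Gaussian norm at most $\theta\|x-x'\|$. Then $\sup_{x,x'}|Z_x-Z_{x'}|\le C\theta\rho(\sqrt{d'}+t)$ with probability at least $1-2e^{-t^2}$, where $C$ is an absolute constant.
\end{enumerate}
\end{fact}

\end{document}
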